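\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\mathfrak{Re}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[The exponential functional at a fixed time]{{\small Probability Theory}\\ \vspace{5mm}
Law of the exponential functional of L\'evy processes at a fixed time and Asian options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the joint law of a L\'evy process $\xi$ and of its exponential functional $\int_0^te^{\xi_s}ds$ at a fixed time $t$. Jumps of both signs and a Gaussian part are allowed: it is enough that the small jumps of one sign be summable. The law is given by a power series whose coefficients are single integrals built from two Laplace exponents, with no Wiener--Hopf factor and no Laplace inversion in time. The price of an Asian option of given maturity follows as an absolutely convergent series. When $\xi$ is spectrally negative we also obtain a closed formula, which extends the Brownian formula of Matsumoto and Yor.

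\vspace{3mm}
\noindent\textsc{R\'esum\'e.} \textbf{Loi \`a temps fixe de la fonctionnelle exponentielle d'un processus de L\'evy et options asiatiques.} Nous calculons, \`a temps fixe, la loi jointe d'un processus de L\'evy et de sa fonctionnelle exponentielle lorsque les petits sauts de l'un des deux signes sont sommables. Le prix d'une option asiatique s'\'ecrit alors comme une s\'erie absolument convergente. En l'absence de sauts positifs, nous \'etendons aussi une formule de Matsumoto et Yor.
\end{abstract}

\maketitle

\section*{Version fran\c{c}aise abr\'eg\'ee}
En pr\'esence de sauts, les formules connues pour la loi de $\Sigma_t=\int_0^te^{\xi_s}ds$ supposent que $t$ soit remplac\'e par un temps exponentiel ind\'ependant. Nous travaillons ici \`a $t$ fix\'e. \'Ecrivons $\xi=\eta^1-\eta^2$, o\`u $\eta^1$ et $\eta^2$ sont ind\'ependants et sans sauts positifs. Nous calculons tous les moments de $U_t=e^{\eta^1_t}/\Sigma_t$, conjointement avec $\eta^1_t$ et $\eta^2_t$. Sous l'hypoth\`ese \textbf{H} ci-dessous, ces moments caract\'erisent la loi et conduisent \`a des s\'eries convergentes pour la fonction de r\'epartition de $\Sigma_t$ et pour le prix des options asiatiques. Si $\xi$ n'a pas de sauts positifs, la transform\'ee de Laplace conditionnelle de $1/\Sigma_t$ se d\'eduit de la loi de $\xi_t$ par un noyau positif qui ne d\'epend pas de $t$.

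\section{Introduction}
Let $\xi=(\xi_t)_{t\ge0}$ be a real L\'evy process started at $0$, and let
\[ \Sigma_t=\int_0^te^{\xi_s}ds,\qquad t>0. \]
If $e^{\xi}$ is the price of an asset, then valuing the Asian options of maturity $t$ amounts to finding the law of $\Sigma_t$. For a Brownian motion with drift this law is well understood, through Yor's joint density \cite{Yor}, Dufresne's Laguerre series \cite{Duf} and Linetsky's spectral expansion \cite{Lin}; see the survey \cite{MY}.

For processes with jumps, the known descriptions of the law require that $t$ be replaced by an independent exponential time of parameter $q$. In that setting Patie \cite{Pat,Pat2} expressed the law by a power series when $\xi$ is spectrally negative, and so extended the Laplace transform of Asian prices found by Geman and Yor \cite{GY}. Some families with two-sided jumps are treated in \cite{CK,HK}. Patie and Savov \cite{PS} then gave the Mellin transform for every L\'evy process, as a ratio of infinite products of the Wiener--Hopf factors of $\xi$ killed at rate $q$. To return to a fixed time one needs these factors, which are rarely explicit, and one must invert a Laplace transform in $q$. The explicit fixed-time results that we know of concern moments: those of positive integer order \cite{CPY,SV}, those attached to subordinators \cite{BS,PSS}, and a few of negative or half-integer order \cite{CHY,PSS}. A recent account is \cite{MS}.

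We obtain the law at a fixed time directly. Like Dufresne, we use the reciprocal of $\Sigma_t$. Negative jumps are an obstacle to this, since they make the moments of $1/\Sigma_t$ infinite or very large. For $t=\infty$, Minchev \cite{Min} has recently proved the conjecture of Bertoin and Yor \cite{BY} that these moments then fail to determine the law. We remove the obstacle by a random normalization.

By the L\'evy--It\^o decomposition we can write
\[ \xi=\eta^1-\eta^2,\qquad \E\big[e^{z\eta^i_t}\big]=e^{t\psi_i(z)},\quad \Re z\ge0, \]
where $\eta^1$ and $\eta^2$ are independent L\'evy processes without positive jumps. They may be monotone or zero. We fix such a decomposition and study
\begin{equation}\label{eq:U}
U_t=\frac{e^{\eta^1_t}}{\Sigma_t}=\left(\int_0^te^{-(\eta^1_t-\eta^1_s)-\eta^2_s}ds\right)^{-1}.
\end{equation}
Its moments will be computed for every L\'evy process. To control their growth, put
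\[ \omega_t(u)=\left(\int_0^t\exp\Big(-\frac{(t-s)\psi_1(u)+s\psi_2(u)}{u}\Big)ds\right)^{-1},\qquad u>0, \]
and consider the following condition.

\vspace{2mm}
\noindent\textbf{H}: \quad $c_t:=\limsup_{u\to\infty}\omega_t(u)/u<\infty$.
\vspace{2mm}

\noindent The functions $a_i(u)=\psi_i(u)/u$ are non-decreasing and $O(u)$, and
\[ \omega_t\le\big(t^{-1}+|a_1-a_2|\big)e^{t\min(a_1,a_2)}. \]
Moreover $a_i$ is bounded at infinity if $\eta^i$ has bounded variation. Hence \textbf{H} holds for all $t$ \emph{as soon as the small positive jumps, or the small negative jumps, of $\xi$ are summable}; the Gaussian part is then put in the other component. If there is no Gaussian part, then $c_t=0$ in this case. This covers all processes with one-sided jumps, all jump-diffusions such as those of Merton and Kou, and all processes of bounded variation such as the variance gamma process. For the normal inverse Gaussian process with scale parameter $\delta$ one has $\psi_i(u)\sim\frac{\delta}{\pi}u\log u$, so that \textbf{H} holds for $t<\pi/\delta$. On the other hand, \textbf{H} fails for two-sided stable or tempered stable processes of index larger than $1$. For them we obtain Asian prices only as limits of our series.

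Section 2 contains the description of the law and its proof. Asian options are priced in Section 3, and Section 4 compares our formulas with the Brownian ones.

\section{Main results}
Let $z=(z_1,z_2)$ with $\Re z_1,\Re z_2\ge0$, and write $z\cdot\eta_t=z_1\eta^1_t+z_2\eta^2_t$. Set $m_0(z;t)=e^{t\psi_1(z_1)+t\psi_2(z_2)}$. For $n\ge1$, set
\[ \lambda(w)=\lambda_{n,z}(w)=\psi_1(z_1+w)+\psi_2(z_2+n-w),\qquad 0\le\Re w\le n, \]
and
\begin{equation}\label{eq:mn}
m_n(z;t)=\frac{\pi}{2(n-1)!}\int_{\R}\frac{e^{t\lambda(\frac12+iv)}}{\cosh^2(\pi v)}
\int_0^\infty e^{-ty}\prod_{k=1}^{n-1}\Big(y+\lambda(k)-\lambda\big(\tfrac12+iv\big)\Big)dy\,dv .
\end{equation}
The inner integral is a polynomial in $1/t$. The outer one converges exponentially fast, because $\lambda(\frac12+iv)$ is $O(1+v^2)$ and its real part is bounded above.

\begin{thm}\label{thm:1}
For every L\'evy process, every $t>0$ and every integer $n\ge0$,
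\begin{equation}\label{eq:mom}
\E\big[e^{z\cdot\eta_t}U_t^n\big]=m_n(z;t).
\end{equation}
If \textbf{H} holds, then, for $|r|<1/(ec_t)$,
\begin{equation}\label{eq:power}
\E\big[e^{z\cdot\eta_t+rU_t}\big]=\sum_{n=0}^\infty m_n(z;t)\frac{r^n}{n!},
\end{equation}
both sides being absolutely convergent. These series determine the joint law of $(\xi_t,\Sigma_t)$.
\end{thm}

The distribution function can be written down from the same coefficients. Under \textbf{H}, fix any $\theta$ with $0<\theta<1/(ec_t)$. With $(a)_n=a(a+1)\cdots(a+n-1)$, define, for $\Re s=\frac14$,
\begin{equation}\label{eq:bn}
b_n(s;t)=\frac{\theta^s\,\Gamma(\frac12-s)}{\sqrt\pi}\,\frac{(s)_n}{n!}\sum_{j=0}^n\binom nj\frac{(-\theta)^j}{(\frac12)_j}\,m_j\big((s,0);t\big).
\end{equation}
By \eqref{eq:mom} the $m_j$ are bounded on this line, so each $b_n$ decays exponentially along it.

\begin{thm}\label{thm:2}
Assume \textbf{H}. For every $K>0$,
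\[ \P(\Sigma_t>K)+\tfrac12\P(\Sigma_t=K)=\sum_{n=0}^\infty s_n(K),\qquad
s_n(K)=\frac1{2\pi i}\int_{\Re s=\frac14}K^{-s}b_n(s;t)\frac{ds}{s}. \]
\end{thm}

In the spectrally negative setting of \cite{Pat} there is also a closed formula. Suppose that $\xi$ has no positive jumps, has a finite mean $\mu$, and that $-\xi$ is not a subordinator. Its Laplace exponent is
\[ \psi(u)=\mu u+\frac{\sigma^2}2u^2+\int_0^\infty(e^{-u\beta}-1+u\beta)\,\Pi(d\beta). \]
Let $Z$ be the subordinator with drift $\sigma^2$ and L\'evy measure $\beta\,\Pi(d\beta)$. Cut each of its jumps in two at an independent uniform point, and share its drift equally. This gives $Z=X+Y$, where $(X,Y)$ is a bivariate subordinator with
\[ \E\big[e^{-\mu u-aX_u-bY_u}\big]=e^{-u\kappa(a,b)},\qquad \kappa(a,b)=\frac{\psi(a)-\psi(b)}{a-b}. \]
The same subordinator occurs in the theory of L\'evy trees \cite{DLG}. For $x\in\R$ and $r>0$, put
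\[ R_u(x)=\int_0^u\big(e^{x+X_v}-e^{-Y_v}\big)dv,\qquad T=T(r,x)=\inf\{u;\ R_u(x)>r\}. \]

\begin{thm}\label{thm:3}
Let $\xi$ be spectrally negative, as above. If $\xi_t$ has a density $p_t$, then for almost every $(r,x)\in(0,\infty)\times\R$,
\begin{equation}\label{eq:closed}
\E\big[e^{-r/\Sigma_t}\,\big|\,\xi_t=x\big]\,p_t(x)=\E\big[e^{-\mu T}p_t(x+Z_T);\ T<\infty\big].
\end{equation}
Whether or not there is a density, let $F(r,x)\ge0$ be a Borel function vanishing for $r\le0$, and put
\[ G(y)=(e^y-1)\,\E\int_0^\infty e^{-\mu u-Y_u}F\big(R_u(y-Z_u),\,y-Z_u\big)du. \]
Then $G\ge0$ and, for all $t>0$,
\begin{equation}\label{eq:weak}
\E\int_0^\infty e^{-r/\Sigma_t}F(r,\xi_t)\,dr=\E[G(\xi_t)].
\end{equation}
\end{thm}

The function $G$ does not depend on $t$. For instance, taking $F(r,x)=e^{-qr}$ shows that the Asian claim $\Sigma_t/(1+q\Sigma_t)$ has, at all maturities, the price of one and the same European claim. The assumption of a finite mean costs nothing, since it holds after an Esscher transform.

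\subsection{Proof of Theorem \ref{thm:1}}
Fix $t_1>0$ and let $D_i=\sup_{0\le s\le s'\le t_1}(\eta^i_{s'}-\eta^i_s)$. Deleting the jumps below $-1$ can only increase $D_i$, and leaves a process with bounded jumps. So $D_i$ has exponential moments of all orders \cite[Theorems 25.17 and 25.18]{Sato}. By \eqref{eq:U}, $U_t\le t^{-1}e^{D_1+D_2}$ for $t\le t_1$. Now fix $n\ge1$ and $z$. By dominated convergence, the functions
\[ M_j(t)=\E\big[e^{z\cdot\eta_t+(n-j)\eta^2_t}U_t^j\big]=\E\big[e^{(z_1+j)\eta^1_t+(z_2+n-j)\eta^2_t}\,\Sigma_t^{-j}\big],\qquad1\le j\le n, \]
are finite and continuous on $(0,\infty)$. The left-hand side of \eqref{eq:mom} is $M_n(t)$.

\emph{Step 1: a recursion.} Let $j<n$ and consider the martingale
\[ N_t=\exp\big((z_1+j)\eta^1_t+(z_2+n-j)\eta^2_t-t\lambda(j)\big). \]
For $0<t_0<t$ we have $\Sigma_t^{-j}=\Sigma_{t_0}^{-j}-j\int_{t_0}^te^{\xi_s}\Sigma_s^{-j-1}ds$. Multiply by $N_t$ and take expectations. Since $N_t/N_s$ has mean one and is independent of the past at time $s$, all terms are integrable and we get
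\[ e^{-t\lambda(j)}M_j(t)=e^{-t_0\lambda(j)}M_j(t_0)-j\int_{t_0}^te^{-s\lambda(j)}M_{j+1}(s)\,ds. \]
Here we used $e^{\xi_s}=e^{\eta^1_s-\eta^2_s}$. Thus $jM_{j+1}=(\lambda(j)-\partial_t)M_j$, a weighted version of the recursions in \cite{Duf,SV}. Therefore
\begin{equation}\label{eq:rec}
M_n=\frac1{(n-1)!}\prod_{k=1}^{n-1}\big(\lambda(k)-\partial_t\big)M_1.
\end{equation}

\emph{Step 2: the first moment.} We use the cyclic argument of Chaumont, Hobson and Yor \cite{CHY}. For $u\in[0,t]$, exchange the two blocks of increments of $(\eta^1,\eta^2)$ on $[0,u]$ and on $[u,t]$. This preserves the law of the path and its terminal value, and it changes $\Sigma_t$ into $e^{-\xi_u}\big(\Sigma_t+(e^{\xi_t}-1)\Sigma_u\big)$. Since $d\Sigma_u=e^{\xi_u}du$,
\[ \int_0^t\frac{e^{\xi_u}\,du}{\Sigma_t+(e^{\xi_t}-1)\Sigma_u}=\frac{\xi_t}{e^{\xi_t}-1}, \]
with the value $1$ if $\xi_t=0$. Averaging over $u$, and then using the Fourier transform of $\cosh^{-2}$, we find
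\[ \E\Big[\frac{e^{\xi_t}}{\Sigma_t}\,\Big|\,\eta^1_t,\eta^2_t\Big]=\frac{\xi_t}{t(1-e^{-\xi_t})}=\frac{\pi}{2t}\int_\R\frac{e^{(\frac12+iv)\xi_t}}{\cosh^2(\pi v)}dv. \]
Multiplying by $e^{z\cdot\eta_t+n\eta^2_t}$ and taking expectations gives
\[ M_1(t)=\frac\pi{2t}\int_\R\frac{e^{t\lambda(\frac12+iv)}}{\cosh^2(\pi v)}dv=\frac\pi2\int_\R\int_0^\infty\frac{e^{t(\lambda(\frac12+iv)-y)}}{\cosh^2(\pi v)}\,dy\,dv. \]
We may differentiate in $t$ under the integral sign, so \eqref{eq:rec} yields \eqref{eq:mom}.

\emph{Step 3: growth.} Let $f_s$ be the integrand in \eqref{eq:U}. Then $\E[f_s^{-n}]=e^{(t-s)\psi_1(n)+s\psi_2(n)}$, so that $h_s=\omega_t(n)\,\E[f_s^{-n}]^{-1/n}$ is a probability density on $[0,t]$. By Jensen's inequality,
\[ U_t^n=\Big(\int_0^t\frac{f_s}{h_s}\,h_s\,ds\Big)^{-n}\le\int_0^th_s^{n+1}f_s^{-n}ds,\qquad\text{whence}\qquad \E[U_t^n]\le\omega_t(n)^n. \]
Since $n^n\le e^nn!$, condition \textbf{H} gives $\E[e^{rU_t}]<\infty$ for $r<1/(ec_t)$. H\"older's inequality and Fubini's theorem now give \eqref{eq:power}. The left-hand side of \eqref{eq:power} is analytic in the half-plane $\Re r<1/(ec_t)$. Hence the series determine the characteristic function of $(\eta^1_t,\eta^2_t,U_t)$, and so the law of $(\xi_t,\Sigma_t)$. \qed

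\medskip
A condition like \textbf{H} is needed. Suppose that $t\liminf_{u\to\infty}\psi_i(u)/(u\log u)>1$ for $i=1,2$, and take $z=0$. For large $n$ there is $w\in(1,n-1)$ with $\lambda'(w)=0$, and both $w$ and $n-w$ tend to infinity. Consider the probability with density $e^{w\eta^1_t+(n-w)\eta^2_t-t\lambda(w)}$. Under it, $\xi$ is a centered L\'evy process on $[0,t]$, with variance at most $\psi_1''(1)+\psi_2''(1)$ per unit time. So $\sup_{s\le t}|\xi_s|\le C$ with probability at least $\frac12$, where $C$ does not depend on $n$. This gives $\E[U_t^n]\ge\frac12e^{t\lambda(w)}(te^{2C})^{-n}$. As $t\lambda(w)\ge(1+\varepsilon)n\log(n/2)$ for some $\varepsilon>0$, the series \eqref{eq:power} has radius zero. In particular, the threshold $\pi/\delta$ for the normal inverse Gaussian process cannot be raised.

\subsection{Proof of Theorem \ref{thm:2}}
We use classical facts from \cite[Chapter 4]{Leb}. The polynomials
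\[ P_n(y)=\sum_{j=0}^n\binom nj\frac{(-y)^j}{(\frac12)_j} \]
are multiples of the Laguerre polynomials of index $-\frac12$, and hence of the Hermite polynomials $H_{2n}(\sqrt y)$. They form an orthogonal basis for the law $\gamma(dy)=(\pi y)^{-1/2}e^{-y}dy$, with squared norms $n!/(\frac12)_n$, and
\[ e^{-y}P_n(y)=\frac1{\Gamma(n+\frac12)}\int_0^\infty e^{-u}u^{n-\frac12}\cos(2\sqrt{uy})\,du. \]
So the coefficients of the indicator function of $(0,w)$ in this basis are
\begin{equation}\label{eq:Q}
Q_n(w)=\frac{(\frac12)_n}{n!}\int_0^wP_n\,d\gamma=\frac1{\pi\,n!}\int_0^\infty e^{-u}u^{n-1}\sin(2\sqrt{uw})\,du.
\end{equation}
These two formulas show that
\begin{equation}\label{eq:bounds}
|P_n(y)|\le e^y\quad(n\ge0),\qquad |Q_n(w)|\le\frac1{\pi n}\quad(n\ge1).
\end{equation}
For $0<\Re s<\frac12$ we have $\int_0^\infty w^{-s-1}\sin(2\sqrt w)dw=\sqrt\pi\,\Gamma(\frac12-s)/\Gamma(1+s)$, and the integral converges absolutely. By \eqref{eq:Q},
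\[ \int_0^\infty w^{-s-1}Q_n(w)\,dw=\frac{\Gamma(\frac12-s)}{s\sqrt\pi}\,\frac{(s)_n}{n!}. \]
Put $W=\theta e^{\eta^1_t}/K$. Mellin inversion, Fubini's theorem and \eqref{eq:mom} give
\begin{equation}\label{eq:sn}
s_n(K)=\E\big[Q_n(W)P_n(\theta U_t)\big].
\end{equation}

Let $\mathcal N$ be a standard normal variable. By Mehler's formula, for $0\le\rho<1$ and $y,w>0$,
\[ \sum_{n=0}^\infty\rho^nQ_n(w)P_n(y)=\P\Big(\big(\sqrt{\rho y}+\sqrt{(1-\rho)/2}\;\mathcal N\big)^2<w\Big). \]
As $\rho\uparrow1$, the right-hand side tends to $1$, $\frac12$ or $0$ according as $y<w$, $y=w$ or $y>w$. Take $y=\theta U_t$ and $w=W$, so that $w/y=\Sigma_t/K$. By \eqref{eq:bounds} and $\E[e^{\theta U_t}]<\infty$ we may take expectations term by term. We obtain
\begin{equation}\label{eq:abel}
0\le\sum_{n=0}^\infty\rho^ns_n(K)\le1,\qquad\lim_{\rho\uparrow1}\sum_{n=0}^\infty\rho^ns_n(K)=\P(\Sigma_t>K)+\tfrac12\P(\Sigma_t=K).
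\end{equation}
Finally, $s_n(K)=O(1/n)$ by \eqref{eq:bounds}. Littlewood's Tauberian theorem states that an Abel summable series with terms $O(1/n)$ converges to its Abel sum, and this ends the proof. \qed

\medskip
A factor $e^{i\alpha\xi_t}$, $\alpha\in\R$, may be inserted in \eqref{eq:sn}. This replaces $(s,0)$ by $(s+i\alpha,-i\alpha)$ in \eqref{eq:bn} and gives the corresponding series for the joint law.

\subsection{Proof of Theorem \ref{thm:3}}
\emph{Step 1: reductions.} The function $u\mapsto R_u(x)$ is convex, vanishes at $0$, and has right derivative $e^{-Y_u}(e^{x+Z_u}-1)$. This derivative is therefore positive wherever $R_u(x)>0$, which shows that $G\ge0$. If $p_t$ exists, the changes of variables $y=x+Z_u$ and then $r=R_u(x)$ give
\[ \int_\R G(y)p_t(y)dy=\int_\R\int_0^\infty F(r,x)\,\E\big[e^{-\mu T}p_t(x+Z_T);T<\infty\big]dr\,dx. \]
So \eqref{eq:closed} and \eqref{eq:weak} are equivalent in that case.

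Replacing $\psi$ by $\psi(c+\cdot)-\psi(c)$, $c>0$, weights the law of $\xi$ by $e^{c\xi_t-t\psi(c)}$ and that of $(X,Y)$ by $e^{-cZ_u+u(\psi'(c)-\mu)}$, and turns $\mu$ into $\psi'(c)$. If we also replace $F$ by $e^{-cx}F$, both sides of \eqref{eq:weak} are multiplied by $e^{-t\psi(c)}$. Since $\psi'(c)>0$ for large $c$, we may assume $\mu>0$.

\emph{Step 2: an equation without time derivative.} In this step and the next, assume that $\sigma>0$ and that $\Pi$ has bounded support. Then $\psi$ is entire, and $m(a,s)=\E[e^{a\xi_t}\Sigma_t^s]$ is finite for all $a,s\in\C$. The martingale argument used for \eqref{eq:rec} gives
\[ \partial_tm(a,s)=\psi(a)m(a,s)+s\,m(a+1,s-1). \]
By time reversal, $m(a,s)=\E\big[e^{(a+s)\xi_t}(\int_0^te^{-\xi_v}dv)^s\big]$. The same argument applied to $-\xi$ thus gives
\[ \partial_tm(a,s)=\psi(a+s)m(a,s)+s\,m(a,s-1). \]
Subtracting, we get for $s\neq0$
\begin{equation}\label{eq:static}
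m(a+1,s-1)-m(a,s-1)=\kappa(a,a+s)\,m(a,s).
\end{equation}

Write $\xi=\sigma B+\xi'$, with $B$ a Brownian motion independent of $\xi'$. Let $\varphi$ be the density of $\sigma B_t$, and put
\[ \Sigma(x)=\int_0^te^{\xi_v+(x-\xi_t)v/t}dv,\qquad f(r,x)=\E\big[\varphi(x-\xi'_t)\,e^{-r/\Sigma(x)}\big]. \]
Since $B_t$ is independent of $(\Sigma(\cdot),\xi'_t)$, the function $f$ is a version of the left-hand side of \eqref{eq:closed}, and $f(0,\cdot)=p_t$. We have
\[ 0\le\partial_x\log\Sigma(x)\le1,\qquad|\log(\Sigma(x)/t)|\le|x|+2\sup_{v\le t}|\xi_v|, \]
and the supremum has all exponential moments. So $f$ is bounded and of class $C^1$ on $[0,\infty)\times\R$. For the same reason, the transform
\[ \M h(a,s)=\int_\R\int_0^\infty r^{s-1}e^{ax}h(r,x)\,dr\,dx,\qquad\Re s>0, \]
converges absolutely when $h$ is $f$, $\partial_rf$, $r\partial_rf$ or $\partial_xf$. Now $\M f=\Gamma(s)m(a,s)$ and $\M(\partial_rf)=-\Gamma(s)m(a,s-1)$. Hence \eqref{eq:static} reads
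\[ \M\big((e^x-1)\partial_rf\big)=-\kappa(a,a+s)\,\M f. \]
Define
\[ \G f=-\mu f+\frac{\sigma^2}2r\partial_rf+\sigma^2\partial_xf+\int_0^\infty\!\!\int_0^\beta\big(f(re^y,x+\beta)-f(r,x)\big)dy\,\Pi(d\beta). \]
The difference in the last integral is $O(\beta)$, both locally uniformly and in the weighted $L^1$ norm attached to $\M$. So $\G f$ is continuous and Fubini's theorem applies. The maps $r\partial_r$, $\partial_x$ and $f\mapsto f(re^y,x+\beta)$ multiply $\M f$ by $-s$, $-a$ and $e^{-sy-a\beta}$ respectively. Hence $\M(\G f)=-\kappa(a,a+s)\M f$. By uniqueness of Fourier transforms,
\begin{equation}\label{eq:pde}
(e^x-1)\,\partial_rf=\G f\qquad\text{on }(0,\infty)\times\R.
\end{equation}

\emph{Step 3: a martingale.} Fix $r>0$ and $x\in\R$, and let $r_u=(r-R_u(x))e^{Y_u}$. The time $T$ is bounded, because $X_u\ge\sigma^2u/2$. We have $r_u>0$ for $u<T$, and $r_T=0$. The pair $(r_u,x+Z_u)$ has finite variation, with drift
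\[ \Big(\frac{\sigma^2}2r_u-(e^{x+Z_u}-1),\ \sigma^2\Big). \]
It jumps from $(r',x')$ to $(r'e^y,x'+\beta)$ at rate $dy\,\Pi(d\beta)$, $0<y<\beta$. By the change of variables formula and \eqref{eq:pde}, the process $e^{-\mu u}f(r_u,x+Z_u)$ stopped at $T$ is a local martingale. It is bounded, so
\[ f(r,x)=\E\big[e^{-\mu T}f(0,x+Z_T)\big]. \]
This is \eqref{eq:closed}, and \eqref{eq:weak} follows by Step 1.

\emph{Step 4: the general case.} Take $(X,Y)$ independent of $\xi$. Let $\xi^N$ be obtained from $\xi$ by removing the compensated jumps below $-N$ and adding an independent Brownian motion of variance $1/N$. Its mean is still $\mu$. The corresponding pair $(X^N,Y^N)$ is obtained from $(X,Y)$ by removing the jumps of total size larger than $N$ and adding the drift $1/(2N)$ to each coordinate. All these processes converge almost surely, locally uniformly, as $N\to\infty$.

Let $F$ be continuous with compact support in $(0,\infty)\times\R$, and write \eqref{eq:weak} for $\xi^N$. The left-hand side converges by bounded convergence. The integrand on the right is at most $\|F\|_\infty e^{\xi^N_t}e^{-\mu u}$, and $\sup_N\E[e^{2\xi^N_t}]<\infty$. So the right-hand side converges too, and \eqref{eq:weak} holds for $\xi$ and such $F$. Both sides are integrals of $F$ against finite measures, so it holds for all Borel $F\ge0$. \qed

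\section{A Dufresne type formula for Asian options}
Let $\P$ be a pricing measure and let the asset price be $e^\xi$. Up to discounting and scaling, the Asian put and call of maturity $t$ and strike $K$ are worth
\[ \E[(K-\Sigma_t)^+]=K-\E[\Sigma_t\wedge K],\qquad\E[(\Sigma_t-K)^+]=\int_0^t\E[e^{\xi_1}]^s\,ds-\E[\Sigma_t\wedge K]. \]
It is therefore enough to compute $\E[\Sigma_t\wedge K]$.

\begin{thm}\label{thm:4}
Assume \textbf{H}, and let $b_n$ be given by \eqref{eq:mn} and \eqref{eq:bn}. For every $K>0$,
\[ \E[\Sigma_t\wedge K]=\sum_{n=0}^\infty A_n,\qquad A_n=\frac1{2\pi i}\int_{\Re s=\frac14}\frac{K^{1-s}\,b_n(s;t)}{s(1-s)}\,ds. \]
The series converges absolutely and, for $N\ge1$,
\begin{equation}\label{eq:err}
\sum_{n>N}|A_n|\le\frac{4K}\pi\,\E\bigg[e^{\theta U_t}\min\bigg(4,\sqrt{\frac{Ke^{-\eta^1_t}}{\theta N}}\bigg)\bigg].
\end{equation}
\end{thm}

\begin{proof}
By Fubini's theorem, $A_n=\int_0^Ks_n(k)dk$. So \eqref{eq:Q} and \eqref{eq:sn} give $A_n=K\,\E[\widetilde Q_n(W)P_n(\theta U_t)]$, where
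\[ \widetilde Q_n(w)=\frac1{\pi\,n!}\int_0^\infty e^{-u}u^{n-1}g(2\sqrt{uw})\,du,\qquad g(x)=2\int_1^\infty\frac{\sin(xv)}{v^3}dv. \]
Clearly $|g(x)|\le2x$, and an integration by parts gives $|g(x)|\le4/x$. Since $\sum_{n\ge1}e^{-u}u^{n-1}/n!\le1/u$,
\[ \sum_{n\ge1}|\widetilde Q_n(w)|\le\frac4\pi\int_0^\infty\min\Big(\sqrt{uw},\frac1{\sqrt{uw}}\Big)\frac{du}u=\frac{16}\pi. \]
Using only the second bound on $g$, and summing a telescoping series,
\[ \sum_{n>N}|\widetilde Q_n(w)|\le\frac2{\pi\sqrt w}\sum_{n>N}\frac{\Gamma(n-\frac12)}{n!}=\frac{4\,\Gamma(N+\frac12)}{\pi\sqrt w\,N!}\le\frac4{\pi\sqrt{Nw}}. \]
With \eqref{eq:bounds}, this proves \eqref{eq:err} and the absolute convergence. Integrating \eqref{eq:abel} over the strike shows that the Abel sum of $\sum A_n$ is $\int_0^K\P(\Sigma_t>k)dk=\E[\Sigma_t\wedge K]$.
\end{proof}

The bound \eqref{eq:err} holds without any smoothness of the law, and we make no claim about numerical efficiency.

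When \textbf{H} fails, the price is still a limit of such series. Put the Gaussian part in $\eta^1$ and, for $L>0$, replace $\psi_2$ by
\[ \psi_2^L(u)=\psi_2(u)-\psi_2(u+L)+\psi_2(L)+u\psi_2'(L). \]
This multiplies the L\'evy measure of $\eta^2$ by $1-e^{Lx}$, $x<0$. The new second component has bounded variation, so Theorem \ref{thm:4} applies to the resulting process $\xi^L$, with functional $\Sigma_t^L$. The difference $\xi-\xi^L$ can be realized as a centered L\'evy process of variance $\psi_2''(L)$ per unit time, and $\psi_2''(L)\to0$ as $L\to\infty$. As $x\mapsto e^x\wedge K$ is $K$-Lipschitz, Doob's inequality gives, for every L\'evy process,
\[ \big|\E[\Sigma_t\wedge K]-\E[\Sigma^L_t\wedge K]\big|\le2K\sqrt{t\,\psi_2''(L)}. \]

\section{The Brownian case revisited}
Let $\xi_t=2(B_t+bt)$, so that $\psi(u)=2u^2+2bu$ and $\mu=2b$. The subordinator of Theorem \ref{thm:3} is deterministic, with $X_u=Y_u=2u$, and
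\[ R_u(2x)=e^x\big(\cosh(x+2u)-\cosh x\big). \]
Hence $x+2T=\operatorname{arcosh}(\cosh x+re^{-x})$. Since $p_t(2y)$ is proportional to $e^{by-y^2/(2t)}$, formula \eqref{eq:closed} becomes
\[ \E\big[e^{-r/\Sigma_t}\,\big|\,\xi_t=2x\big]=\exp\Big(-\frac{\operatorname{arcosh}^2(\cosh x+re^{-x})-x^2}{2t}\Big). \]
This is the formula of Matsumoto and Yor \cite[Section 5]{MY}, a Laplace transform of Yor's joint density which is closely related to Bougerol's identity. Negative jumps thus replace the inverse hyperbolic cosine by the position of a subordinator at a passage time.

For Theorem \ref{thm:1}, take $\eta^1=\xi$ and $\eta^2=0$, so that $c_t=2$. By time reversal $U_t$ has the law of $1/\int_0^te^{-\xi_s}ds$. The numbers $m_n(0;t)$ are therefore the reciprocal moments on which the Black--Scholes series of Dufresne \cite{Duf} and Schr\"oder \cite{Sch} are built. To pass to a model with jumps, only the exponents in \eqref{eq:mn} have to be changed. For the variance gamma model, for example,
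\[ \psi_1(u)=du-C\log(1+u/\alpha_1),\qquad\psi_2(u)=-C\log(1+u/\alpha_2), \]
with $d\in\R$ and $C,\alpha_1,\alpha_2>0$. Here $c_t=0$, the series \eqref{eq:power} is entire, and any $\theta>0$ may be used.

\end{document}
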